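\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the Euler--Maruyama approximation for systems of stochastic differential equations with H\"older diffusion and irregular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ngo and Taguchi obtained strong rates for the Euler--Maruyama approximation of one-dimensional equations with an irregular drift and a uniformly elliptic, $(\frac12+\alpha)$-H\"older continuous diffusion coefficient. We extend their theorem, with a better rate, to systems in any dimension $d$ in which each row of the diffusion matrix depends on its own coordinate. The $L^1$-error is $O(n^{-\alpha})$, and $O(1/\log n)$ for $\alpha=0$. Each component of the bounded drift may be merely measurable in its own variable. Its derivatives in the other variables are measures subject to a Kato-type condition, which allows jumps and includes $L^p$ for $p>d/2$. The exponent $d/2$ cannot be lowered: for $d\ge3$, $\alpha<1/2$ and $p<d/2$ the approximation need not converge.
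\end{abstract}

\section{Introduction}

This paper concerns the system of stochastic differential equations (SDEs)
\begin{equation}\label{SDE}
X^i_t=x_0^i+\int_0^t b_i(X_s)\,ds+\int_0^t\sigma_i(X^i_s)\cdot dW_s,\qquad i=1,\dots,d,\quad t\in[0,T].
\end{equation}
Here $W$ is a $d'$-dimensional Brownian motion with respect to a filtration $(\F_t)$ satisfying the usual conditions, $b:\real^d\to\real^d$, and $\sigma_i:\real\to\real^{d'}$. We write $\sigma(x)$ for the matrix with rows $\sigma_i(x_i)$. Every autonomous one-dimensional SDE has this form.

The argument of Yamada and Watanabe \cite{YW} gives pathwise uniqueness for \eqref{SDE} when $\sigma$ is $\frac12$-H\"older continuous and $b$ is Lipschitz. For elliptic noise, a bounded measurable drift is allowed if $d=1$ (Zvonkin \cite{Zv}) or if $\sigma$ is Lipschitz (Veretennikov \cite{V}). Lyappieva and Veretennikov \cite{LV} recently combined these ideas for diagonal systems with drift $b_0^i(x_i)+b_1^i(x)$, the irregular part being $b_0^i$.

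The Euler--Maruyama approximation of \eqref{SDE} with step $h=T/n$ is
\[
X^{(n)}_t=x_0+\int_0^t b(X^{(n)}_{\eta(s)})\,ds+\int_0^t\sigma(X^{(n)}_{\eta(s)})\,dW_s,\qquad \eta(s)=h\lfloor s/h\rfloor .
\]
Suppose that $\sigma$ is $(\frac12+\alpha)$-H\"older continuous. For $d=1$ and Lipschitz $b$, Gy\"ongy and R\'asonyi \cite{GR} bounded the $L^1$-error by $Cn^{-\alpha}$, and by $C/\log n$ if $\alpha=0$. Ngo and Taguchi \cite{NT16} obtained these rates for elliptic $\sigma$ and one-sided Lipschitz drifts in a class $\mathcal A$ of functions of locally bounded variation. For $d\ge2$ they need $\sigma$ to be Lipschitz. In \cite{NT17}, which is our starting point, they removed the one-sided condition for $d=1$. Their main theorem gives the rate $n^{-(\alpha\wedge\beta/2)}$ if $b$ is integrable and is the sum of a function in $\mathcal A$ and a bounded $\beta$-H\"older function.

Later work showed that the noise compensates for the irregularity of the drift \cite{DG,BDG}. In particular, Dareiotis, Gerencs\'er and L\^e \cite{DGL} proved the rate $n^{-1/2+\eps}$ in any dimension for bounded measurable $b$ and elliptic $\sigma\in C_b^2$. See \cite{LL} for integrable drifts and \cite{MRY} for piecewise Lipschitz drifts. All of these results require $\sigma$ to have at least one weak derivative.

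We treat systems in which a H\"older diffusion coefficient and an irregular coupling through the drift occur together. To our knowledge no rate is available in this situation. The obstacle is that Zvonkin's transformation mixes the coordinates, and so destroys the structure on which the Yamada--Watanabe argument rests. We pass from $X$ to $X^{(n)}$ by replacing one coordinate at a time, and remove the drift separately for each replacement. This recovers the rates of \cite{GR} under an integral condition on the off-diagonal derivatives of $b$. The condition is void for $d=1$ and holds for the whole multidimensional class $\mathcal A$. A counterexample shows that its exponent is optimal.

Section 2 contains the assumptions and results, and Section 3 the proofs.

\section{Main results}

\subsection{Notations}

We denote by $e_1,\dots,e_d$ the standard basis and by $B(x,r)$ an open ball. We put $a=\sigma\sigma^\top$ and $\LL=\frac12a:\nabla^2+b\cdot\nabla$. For a measure $\mu\geq 0$ on $\real^d$ let
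\[
\Theta_\mu(R)=\int_0^R\sup_{x\in\real^d}\mu(B(x,r))\,\frac{dr}{r^{d-1}} .
\]
Finiteness of $\Theta_\mu(1)$ is a uniform version of Kato's condition. Let $\mathcal K_j$ be the vector space of bounded Borel functions $\zeta:\real^d\to\real$ such that, for every $i\ne j$, the distribution $\partial_i\zeta$ is a Radon measure with $\Theta_{|\partial_i\zeta|}(1)<\infty$. Nothing is required of $\partial_j\zeta$.

Recall from \cite{NT16} that a bounded function belongs to $\mathcal A$ if it is the $L^1_{loc}$-limit of uniformly bounded $C^1$ functions $\zeta_N$ such that
\[
\sup_{N,z}\int|\nabla\zeta_N(x+z)|e^{-|x|^2/u}dx\le Cu^{(d-1)/2}(1+\sqrt u),\qquad u>0 .
\]

\begin{Prop}\label{examples}
A bounded Borel function $\zeta$ belongs to $\mathcal K_j$ in each of the following cases:
\begin{itemize}
\item[(i)] $\zeta\in\mathcal A$;
\item[(ii)] for $i\neq j$, the variation of $\zeta$ on unit segments parallel to $e_i$ is uniformly bounded;
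\item[(iii)] $d\geq2$ and $\sup_x\|\partial_i\zeta\|_{L^p(B(x,1))}<\infty$ for $i\ne j$ and some $p>d/2$.
\end{itemize}
\end{Prop}

\begin{proof}
Let $r\le1$. In case (i), the choice $u=r^2$ and lower semicontinuity give $|\partial_i\zeta|(B(x,r))\le Cr^{d-1}$. In case (ii) the same bound follows from Fubini's theorem. In case (iii) H\"older's inequality gives the bound $Cr^{d-d/p}$.
\end{proof}

Case (ii) includes bounded Borel functions of $x_j$ alone, rank-based drifts, and bounded functions that are monotone or uniformly Lipschitz in each $x_i$, $i\neq j$.

\subsection{Main results}

\begin{Ass}\label{A}
There are $K\ge1$ and $\alpha\in[0,\frac12]$ such that:
\begin{itemize}
\item[(i)] $|b|\le K$ and $b_j\in\mathcal K_j$ for every $j$;
\item[(ii)] $K^{-1}I\le a\le KI$ and $|\sigma_i(u)-\sigma_i(v)|\le K|u-v|^{\frac12+\alpha}$ for all $i$ and all $u,v\in\real$.
\end{itemize}
\end{Ass}

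We put $\mu=\sum_{i\ne j}|\partial_ib_j|$ and, for $n\ge2$,
\[
\epsilon_n=\begin{cases}1/\log n&\text{if }\alpha=0,\\ n^{-\alpha}&\text{if }\alpha\in(0,1/2].\end{cases}
\]

\begin{Thm}\label{main}
Under Assumption \ref{A}, equation \eqref{SDE} has a pathwise unique strong solution, and
\begin{equation}\label{rate}
\sup_{\tau}\e|X_\tau-X^{(n)}_\tau|\le C\epsilon_n ,
\end{equation}
where $\tau$ ranges over the stopping times bounded by $T$. The constant $C$ depends only on $d,d',K,\alpha,T$ and the function $\Theta_\mu$.
\end{Thm}

The error in the supremum norm is almost of the same size.

\begin{Thm}\label{supnorm}
Under Assumption \ref{A}, for every $p>0$ there is a constant $C$ such that
\[
\e\Big[\sup_{t\le T}|X_t-X^{(n)}_t|^p\Big]\le
\begin{cases}C\epsilon_n^p&\text{if }p<1,\\ C\epsilon_n\log(2+1/\epsilon_n)&\text{if }p=1,\\ C\epsilon_n&\text{if }p>1.\end{cases}
\]
\end{Thm}

One might expect Theorem \ref{main} to hold for every bounded measurable drift. This is false, and it fails just below the range of Proposition \ref{examples}(iii).

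\begin{Thm}\label{counter}
Let $d\ge3$, $d'=d+2$ and $x_0=0$. There are a coefficient $\sigma$ satisfying Assumption \ref{A}(ii) for every $\alpha<1/2$, and a continuous compactly supported drift $b$ belonging to $W^{1,p}(\real^d)$ for every $p\in[1,d/2)$, such that for every $T>0$ and every weak solution $(X,W)$ of \eqref{SDE},
\[
\liminf_{n\to\infty}\ \sup_{t\le T}\e|X_t-X_t^{(n)}|>0 .
\]
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item For $d=1$, Theorem \ref{main} contains Theorems 2.3 and 2.4 of \cite{NT17}. The exponent $\alpha\wedge\beta/2$ becomes $\alpha$, and neither the integrability of $b$ nor the factor $e^{C\sqrt{\log n}}$ is needed. For $0<\alpha<1/2$, Theorem \ref{supnorm} with $p=1$ improves the exponent $\alpha(\beta\wedge2\alpha)$ of \cite{NT17} to $\alpha$, up to a logarithm.
\item For $d\ge2$ and systems of the form \eqref{SDE}, Theorem \ref{main} removes from the $L^1$-estimate of \cite{NT16} both the one-sided Lipschitz condition on $b$ and the Lipschitz condition on $\sigma$.
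\item The rate $n^{-1/2}$ for $\alpha=1/2$ is optimal already for smooth coefficients \cite{KP}. We do not prove lower bounds matching \eqref{rate} for $\alpha<1/2$, and we do not decide the endpoint $p=d/2$.
\end{enumerate}
\end{Rem}

\section{Proof of the main theorems}

A weak solution of \eqref{SDE} exists and is unique in law whenever $b$ is bounded and $a$ is bounded, continuous and uniformly elliptic \cite{SV}. We prove \eqref{rate} for an arbitrary weak solution $X$. Since the error is bounded, we may assume that $n$ is large. We write
\[
\gamma=\tfrac12+\alpha,\quad Y=X^{(n)},\quad Z=Y-X,\quad \xi_s=|Y_s-Y_{\eta(s)}|^\gamma,\quad F^j_s=b_j(Y_{\eta(s)})-b_j(Y_s).
\]
Note that $\e\xi_s^p\le C_ph^{p\gamma/2}$ for all $p>0$, and that $h^{\gamma/2}\le C\epsilon_n$.

\subsection{Some auxiliary estimates}

We call an It\^o process $H$ in $\real^d$ \emph{admissible} if its drift is bounded by $2K$ and its covariance matrix lies between $K^{-1}I$ and $KI$. We use three classical facts.
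\begin{itemize}
\item[(a)] Let $\LL'$ be a uniformly elliptic operator with bounded coefficients and uniformly continuous leading coefficients. For large $\lambda$, the map $\lambda-\LL':W^{2,2d}(\real^d)\to L^{2d}(\real^d)$ is an isomorphism. The constants depend only on $d$, the bounds and the modulus of continuity \cite{K08}.
\item[(b)] If $H$ is admissible, $\tau$ is a stopping time and $\tau'$ is the subsequent exit time from $B(H_\tau,1)$, then
$\e[\int_\tau^{\tau'}|f(H_s)|ds\,|\,\F_\tau]\le C\|f\|_{L^d(B(H_\tau,1))}$. Moreover It\^o's formula holds for $u(H)$ when $u\in W^{2,2d}_{loc}$ \cite[Chapter 2]{K80}.
\item[(c)] If $f\in W^{1,1}_{loc}$ is continuous and $|x-x'|\le1$, then $|f(x)-f(x')|\le C|x-x'|(M|\nabla f|(x)+M|\nabla f|(x'))$, where $M$ is the maximal operator over balls of radius at most $2$ (see \cite{Ha}).
\end{itemize}
These facts are combined in a similar way in \cite{DGL}. We need a version that is localized at an arbitrary scale.

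\begin{Lem}\label{resolvent}
There are constants $\lambda$ and $C$ with the following property. Let $r\in(0,1]$, let $\varpi\ge0$ be bounded with $\varpi(x')\le e^{|x-x'|/r}\varpi(x)$ for all $x,x'$, and let $f$ be Borel with $|f|\le\varpi$. Then there are $u\in W^{2,2d}_{loc}\subset C^1$ and a Borel function $G\ge|\nabla^2u|$ such that
\begin{gather*}
\lambda r^{-2}u-\LL u=f\ \text{ a.e.},\qquad |u|\le Cr^2\varpi,\qquad|\nabla u|\le Cr\varpi,\\
|\nabla u(x)-\nabla u(x')|\le|x-x'|\,(G(x)+G(x')),
\end{gather*}
and, for every admissible $H$,
\[
\e\int_0^TG(H_s)^2ds\le Cr^2\|\varpi\|_\infty^2+C\,\e\int_0^T\varpi(H_s)^2ds .
\]
Only the bound on $b$ and the ellipticity and H\"older constants of $a$ are used.
\end{Lem}

\begin{proof}
The coefficients $a(rx)$ and $rb(rx)$ satisfy the same bounds as $a$ and $b$. By Brownian scaling it is enough to treat $r=1$, with constants independent of $T$.

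Let $\chi_z(x)=\exp(-2\sqrt{1+|x-z|^2})$. Fact (a) applies to $\chi_z\LL\chi_z^{-1}$ uniformly in $z$. The ratios $\chi_z/\chi_{z'}$ are bounded together with their derivatives, so the resulting solution $u$ does not depend on $z$, and
\[
\|\chi_zu\|_{W^{2,2d}}\le C\|\chi_zf\|_{L^{2d}}\le C\varpi(z).
\]
Sobolev's embedding gives the bounds on $u$ and $\nabla u$. By (c) we may take $G=|\nabla u|+|\nabla^2u|+CM|\nabla^2u|$. The maximal inequality gives $\|G^2\|_{L^d(B(z,1))}\le C\varpi(z)^2$.

Let $\tau_0=t$ and let $\tau_{l+1}$ be the exit time from $B(H_{\tau_l},1)$ after $\tau_l$. For a large constant $A$ we have $\e[e^{-A(\tau_{l+1}-\tau_l)}|\F_{\tau_l}]\le e^{-3}$, and hence $\p(\tau_l\le t+1|\F_t)\le e^{A-3l}$. Since $\varpi(H_{\tau_l})\le e^l\varpi(H_t)$, fact (b) yields
\[
\e\Big[\int_t^{(t+1)\wedge T}G(H_s)^2ds\,\Big|\,\F_t\Big]\le C\varpi(H_t)^2 .
\]
Adding this inequality for $t=0$ to its integral over $t\in[0,T]$ proves the last claim.
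\end{proof}

Let $\Gamma(t,x,y)$ be the density of $N(0,ta(y))$ at $x-y$. This is the first term of Levi's parametrix, and $\partial_t\Gamma=\frac12a(y):\nabla_x^2\Gamma$. Let $p_r$ be the probability density proportional to $e^{-|x|/r}$. For $t\in[r^2/4,2r^2]$, $k\le1$ and $l\le2$,
\begin{equation}\label{gauss}
(1+|x-y|/r)\,|\partial_t^k\nabla_x^l\Gamma(t,x,y)|\le Cr^{-2k-l}p_r(x-y).
\end{equation}
Let $J$ be the smallest integer with $2^{-J}\le h^{\gamma/2}$.

\begin{Lem}\label{TV}
For $s\leq T$ and $0<r\le s\wedge2^Jh$ we have $|\e[F^j_s|\F_{s-r}]|\le C(1\wedge h/r)$.
\end{Lem}

\begin{proof}
We may assume $r\ge3h$, and we have $h^{\gamma/2}\le2h/r$. By the Markov property at the first grid point after $s-r$, it suffices to prove
\begin{equation}\label{tv}
|\e f(Y_{t+\delta})-\e f(Y_t)|\le C(h/t+h^{\gamma/2})
\end{equation}
for $|f|\le1$, grid points $t\ge h$, $\delta\in[0,h]$ and any initial point.

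The total variation distance between $N(x+uv,uA)$ and $N(x,uA')$ is at most $C(\sqrt u|v|+|A-A'|)$ for bounded, uniformly elliptic $A,A'$. Start the scheme at $x$ and let $u\in[h,2h]$. Applying this bound to the second step and then to the first, we see that the law of $Y_u$ is within $Ch^{\gamma/2}$ of $N(x,ua(x))$. The density of the latter at $y$ differs from $\Gamma(u,x,y)$ by at most $C|x-y|^\gamma p_{\sqrt u}(x-y)$. Hence the difference in \eqref{tv} equals $\e\psi(h,Y_{t-h})+O(h^{\gamma/2})$, where
\[
\psi(u,x)=\int f(y)\big(\Gamma(u+\delta,x,y)-\Gamma(u,x,y)\big)dy .
\]
By \eqref{gauss}, $|\psi(t,\cdot)|\le Ch/t$. Apply It\^o's formula to $\psi(t-s,Y_s)$ on $[0,t-h]$. Since $|a(Y_{\eta(s)})-a(y)|\le C(\xi_s+|Y_s-y|^\gamma)$, the equation for $\Gamma$ and \eqref{gauss} give
\[
|\e\psi(h,Y_{t-h})|\le\frac{Ch}t+Ch\int_h^t\Big(u^{-3/2}+u^{-2}(h^{\gamma/2}+u^{\gamma/2})\Big)du\le C\Big(\frac ht+h^{\gamma/2}\Big).\qedhere
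\]
\end{proof}

We extend processes by zero to negative times and put
\[
\omega_k(\Phi)=\sup_{0\le r\le2^kh}\e\int_0^T|\Phi_s-\Phi_{s-r}|\,ds .
\]
The next lemma is a weighted quadrature estimate in the spirit of \cite{DG,DGL}. Its dyadic decomposition is akin to stochastic sewing \cite{Le}.

\begin{Lem}\label{quad}
Let $\Phi$ be progressively measurable with $|\Phi|\le1$, and let $F=F^j$.
\begin{itemize}
\item[(i)] $\big|\e\int_0^T\Phi_sF_s\,ds\big|\le Ch^{\gamma/2}+C\sum_{k=0}^J2^{-k}\omega_k(\Phi)$.
\item[(ii)] If $k\le J$ and $r\le2^kh$, then
$\e\int_0^T\big|\int_{s-r}^s\Phi_uF_u\,du\big|\,ds\le C2^kh\big(2^{-k/4}+\omega_k(\Phi)^{1/2}\big)$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Write
\[
\Phi_s=(\Phi_s-\Phi_{s-h})+\sum_{k<J}(\Phi_{s-2^kh}-\Phi_{s-2^{k+1}h})+\Phi_{s-2^Jh}.
\]
For the first term use $|F|\le2K$. For the others, condition on $\F_{s-2^kh}$ or $\F_{s-2^Jh}$ and use Lemma \ref{TV}.

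(ii) For $0<u'-u\le r$, replace $\Phi_{u'}$ by $\Phi_u$ and condition on $\F_u$. This gives
\[
|\e[\Phi_uF_u\Phi_{u'}F_{u'}]|\le C\e|\Phi_{u'}-\Phi_u|+C\big(h/(u'-u)\big)^{1/2}.
\]
Thus $\e\int_0^T|\int_{s-r}^s\Phi_u F_u\,du|^2ds\le C(2^kh)^2(\omega_k(\Phi)+2^{-k/2})$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Replacing one coordinate at a time}

For $0\le l\le d$ define
\[
H^l_s=(Y^1_s,\dots,Y^l_s,X^{l+1}_s,\dots,X^d_s),\qquad
\hat H^l_s=(Y^1_{\eta(s)},\dots,Y^l_{\eta(s)},X^{l+1}_s,\dots,X^d_s).
\]
Thus $H^0=X$, $H^d=Y$ and $H^i-H^{i-1}=Z^ie_i$. Because of the form of $\sigma$,
\[
dH^l=\beta^l\,ds+\sigma(\hat H^l)\,dW,
\]
where $\beta^l_j=b_j(Y_{\eta(s)})$ for $j\le l$ and $\beta_j^l=b_j(X_s)$ for $j>l$. So $H^l$ and its translates are admissible, and $|a(\hat H^l)-a(H^l)|\le C\xi$. Put
\[
D_i=\sum_{j\ne i}|b_j(H^i)-b_j(H^{i-1})| .
\]
If $j\le l$, coordinate $j$ is not replaced between $H^l$ and $H^d$. If $j>l$, it is not replaced between $H^0$ and $H^l$. Therefore
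\begin{equation}\label{mismatch}
\sum_j\big|\beta^l_j-b_j(H^l)-F^j\1_{j\le l}\big|\le\sum_iD_i .
\end{equation}
This is why only the off-diagonal derivatives of $b$ matter. We denote the integral of a function $f$ over the segment joining $H^{i-1}$ and $H^i$ by
\[
[f]_i=|Z^i|\int_0^1f(H^{i-1}+uZ^ie_i)\,du .
\]

Let $r_0\in(0,1/2]$ be a small constant, to be chosen independently of $n$. From now on $C$ may depend on $r_0$, whereas $c_0$ and $C_0$ do not. Put $r_k=2^{-k}r_0$ and let $N$ be the smallest integer with $r_N\le h^{10}$. Let $\rho$ be the uniform probability density on $B(0,r_N)$, and let $\bar\mu=\mu*\rho$. Since $\bar\mu$ is bounded, the quantities
\[
\M_0=\max_l\sup_{v\in\real^d}\e\int_0^T\bar\mu(H^l_s-v)\,ds,\qquad
\M(\tau)=\max_i\sup_{v\in\real^d}\e\int_0^\tau[\bar\mu(\cdot-v)]_i\,ds
\]
are finite. For a translate $\nu$ of $\mu$ define
\begin{gather*}
\nu_k=p_{r_k}*\nu,\qquad q_k=\int\Gamma(r_k^2,\cdot,y)\,\nu(dy),\qquad \varphi_k(x,y)=\int_{r_{k+1}^2}^{r_k^2}\Gamma(t,x,y)\,dt,\\
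w_k=\int\varphi_k(\cdot,y)\,\nu(dy),\qquad w=\sum_{k<N}w_k,\qquad \mathcal R=\sum_{k<N}(r_k^\gamma+\xi)\nu_k .
\end{gather*}
All estimates below are uniform in $\nu$. We have $q_k\le C_0\nu_k$ and $q_N\ge c_0\,\nu*\rho$. The equation for $\Gamma$ and \eqref{gauss} give
\begin{gather}
\sum_{k<N}\int\tfrac12a(y):\nabla_x^2\varphi_k(\cdot,y)\,\nu(dy)=q_0-q_N,\label{tele}\\
\int(1+|x-y|/r_k)\,|\nabla_x^l\varphi_k(x,y)|\,\nu(dy)\le C_0r_k^{2-l}\nu_k(x),\qquad l\le2 .\label{kernel}
\end{gather}
Since $\|\nu_k\|_\infty\le C_0r_k^{-d}\sup_x\mu(B(x,r_k))$, we also have
\begin{equation}\label{kato}
\sum_{k\le N}r_k^2\|\nu_k\|_\infty\le C_0\Theta_\mu(2r_0),
\end{equation}
and the right side tends to zero with $r_0$.

For $k\le N$ we have $\nu_k\le3\,p_{r_k}*\nu*\rho$, which is three times an average of translates of $\bar\mu$. Hence
\begin{equation}\label{average}
\e\int_0^T\nu_k(H^l_s-v)\,ds\le3\M_0,\qquad\e\int_0^\tau[\nu_k]_i\,ds\le3\M(\tau).
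\end{equation}
The moments of $\xi\1_{\xi>h^{1/6}}$ decay faster than any power of $h$, while $\nu_k\le Ch^{-20}$. Also $Nh^{1/6}\le r_0^\gamma$ for large $n$. Consequently
\begin{equation}\label{remainder}
\e\int_0^T\mathcal R(H^l_s)\,ds\le C_0r_0^\gamma\M_0+Ch,\qquad
\e\int_0^\tau[\mathcal R]_i\,ds\le C_0r_0^\gamma\M(\tau)+Ch .
\end{equation}

\begin{Lem}\label{occupation}
If $r_0$ is small enough, then $\M_0\le C$, and for every $i$ and every stopping time $\tau\le T$,
\[
\e\int_0^\tau D_i\,ds\le\M(\tau)+Ch .
\]
\end{Lem}

\begin{proof}
By \eqref{tele} and \eqref{kernel}, the drift of $w(H^l)$ differs from $(q_0-q_N)(H^l)$ by at most $C_0\mathcal R(H^l)$. The functions $w$ and $q_0$ are bounded by $C$. Take expectations, use \eqref{remainder}, and take the supremum over $l$ and $\nu$. We get $c_0\M_0\le C+C_0r_0^\gamma\M_0$, which proves the first claim.

For the second claim, let $\psi$ be a mollifier, and define $D_i'$ as $D_i$ with the function $b*\psi$ in place of $b$, keeping the same processes $H^l$. By fact (b) and dominated convergence, it suffices to bound $D_i'$ uniformly in $\psi$. Note that $D_i'\le2dK\wedge[\mu*\psi]_i$.

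Divide each step of the scheme into intervals of length $\delta=h/n^3$, and fix one of them, $[t,t+\delta]$. Write $H=H^i$. Let $I$ be the $h$-neighbourhood of the interval with endpoints $0$ and $Z^i_t$, and put
\[
f(x)=2dK\wedge\int_I(\mu*\psi)(x-ue_i)\,du .
\]
Given $\F_t$, the function $f$ is fixed. The covariance matrix of $H_s$ on this interval is $\hat a(H_s)$, where $\hat a$ is $a$ with its first $i$ arguments frozen. Lemma \ref{resolvent}, with $r=1$ and constant $\varpi$, provides a solution of $\lambda u-\frac12\hat a:\nabla^2u=f$. By It\^o's formula, $\int_t^{t+\delta}f(H_s-v)ds$ has the same conditional expectation as
\[
u(H_t-v)-u(H_{t+\delta}-v)+\int_t^{t+\delta}\Big(\lambda u+\beta^i\cdot\nabla u+\tfrac12\big(\hat a(H_s)-\hat a(H_s-v)\big):\nabla^2u\Big)ds,
\]
where $u$ and its derivatives in the integral are evaluated at $H_s-v$. Subtracting the case $v=0$ and using the bounds of Lemma \ref{resolvent}, we obtain a conditional expectation of modulus at most $C|v|^\gamma$ for $|v|\le1$. Averaging over $v$ gives
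\begin{equation}\label{shift}
\Big|\e\Big[\int_t^{t+\delta}(f-f*\rho)(H_s)\,ds\,\Big|\,\F_t\Big]\Big|\le Cr_N^\gamma\le Ch\delta .
\end{equation}

For each $s\in[t,t+\delta]$ we have $|Z^i_s-Z^i_t|\le h$ outside an event of probability at most $C\delta/h^2\le Ch$. Outside that event $D_i'\le f(H_s)$ and
\[
(f*\rho)(H_s)\le[\bar\mu*\psi]_i+\sum_{l=i-1,i}\int_{-2h}^{2h}(\bar\mu*\psi)(H^l_s+ue_i)\,du .
\]
Now sum \eqref{shift} over the intervals with $t<\tau$. Since $f$ and $D_i'$ are bounded, the exceptional events and the interval containing $\tau$ contribute at most $Ch$. Thus $\e\int_0^\tau D_i'\,ds\le\M(\tau)+8h\M_0+Ch$.
\end{proof}

\subsection{The method of removal of drift}

The following construction replaces the scale function used in \cite{NT17}. It removes the drift, as Zvonkin's transformation does. It also produces a dissipative term, which will absorb the $D_i$. Put $\Lambda=(3d+2)/c_0$.

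\begin{Lem}\label{removal}
Let $r_0$ be small enough. For every $i$ and $\nu$ there is a process $V$ with $V_0=0$ and
\[
dV=\big(-\Lambda\sgn(Z^i)[q_N]_i+Q+R\big)ds+\Sigma\cdot dW,\qquad \e\int_0^T|\Sigma|^2ds<\infty,
\]
which has the following properties.
\begin{itemize}
\item[(i)] $V$ has the sign of $Z^i$, and $|Z^i|\le2|V|$.
\item[(ii)] $\e\int_0^\tau|R|\,ds\le(3d+1)\M(\tau)+C\e\int_0^\tau|Z|\,ds+Ch^{\gamma/2}$ for all stopping times $\tau\le T$.
\item[(iii)] $Q=\sum_j\Psi^jF^j$, where $|\Psi^j|\le3$ and $\omega_k(\Psi^j)\le C2^{k/2}\sqrt h$ for $k\le J$.
\item[(iv)] For $\eps\in(0,1]$ we have $\e\int_0^T|\Sigma|^2\1_{|V|\le\eps}\,ds\le C\eps\,\mathcal E(\eps)$, where
\[
\mathcal E(\eps)=\eps+\frac{h^\gamma}{\eps}+\frac1\eps\,\e\int_0^T|V|^{2\gamma}\1_{|V|\le\eps}\,ds .
\]
\end{itemize}
\end{Lem}

\begin{proof}
Write $\{f\}=\sgn(Z^i)[f]_i$. For an expression involving $(H,\hat H,\beta)$, let $\Delta$ denote its value for the index $i$ minus its value for the index $i-1$. Thus $\Delta f(H)=\{\partial_if\}$ for $f\in C^1$. For a symmetric matrix $A$ put
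\[
\mathcal B_A=\tfrac12A_{ii}\partial_i+\sum_{j\ne i}A_{ij}\partial_j,\qquad
\mathcal T_A=\tfrac12\sum_{j,l\ne i}A_{jl}\partial_j\partial_l .
\]
If $A$ is constant, then $\frac12A:\nabla^2=\partial_i\mathcal B_A+\mathcal T_A$.

\emph{Construction.} Define
\[
f_k(x)=b_i(x)w_k(x)+\int\mathcal B_{a(x)-a(y)}\varphi_k(x,y)\,\nu(dy),\qquad k<N .
\]
By \eqref{kernel}, $|f_k|\le C_0r_k^{1+\gamma}\nu_k$, and this majorant is allowed in Lemma \ref{resolvent} with $r=r_k$. That lemma gives pairs $(u_k,G_k)$ and $(u_*,G_*)$ with
\begin{equation}\label{correctors}
\begin{aligned}
\lambda r_k^{-2}u_k-\LL u_k&=f_k,&\qquad|\nabla u_k|&\le C_0r_k^{2+\gamma}\nu_k,\\
\lambda r_0^{-2}u_*-\LL u_*&=b_i,&|\nabla u_*|&\le C_0r_0 .
\end{aligned}
\end{equation}
Put $u=u_*+\Lambda\sum_{k<N}u_k$ and
\[
P=(1+\Lambda w)e_i+\nabla u,\qquad V=\{P_i\}=Z^i+\Lambda\{w\}+\Delta u(H).
\]
By \eqref{kato}, $|P-e_i|\le1/2$ when $r_0$ is small. This proves (i).

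Let $G=\sum_{k<N}r_k\nu_k+G_*+\sum_{k<N}G_k$. We claim that
\begin{equation}\label{G}
|P(x)-P(x')|\le C|x-x'|(G(x)+G(x')),\qquad\sup_{l,v}\e\int_0^TG(H^l_s-v)^2ds\le C .
\end{equation}
For the first inequality we only have to consider $w_k$. Use \eqref{kernel} with $l=1$ if $|x-x'|\le r_k$, and with $l=0$ otherwise. For the second, Lemma \ref{resolvent}, \eqref{kato}, \eqref{average} and $\M_0\le C$ give $\e\int_0^TG_k(H^l_s-v)^2ds\le Cr_k^{2\gamma}$. The corresponding integral for $G_*$ is at most $C$. Finally,
\[
\Big(\sum_kr_k\nu_k\Big)^2\le2\sum_{k\le k'}2^{k-k'}\,r_k^2\|\nu_k\|_\infty\,\nu_{k'} ,
\]
to which we apply \eqref{average} and \eqref{kato}. This proves \eqref{G}.

\emph{The drift.} Apply It\^o's formula to the smooth primitive of $w$ in the variable $x_i$, along $H^i$ and along $H^{i-1}$. For $j,l\ne i$ the coefficients $\beta_j$ and $a_{jl}(\hat H)$ are the same for the two processes, by the form of $\sigma$. So the drift of $\{w\}$ is
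\begin{equation}\label{drift1}
\Delta\big(\beta_iw(H)+\mathcal B_{a(\hat H)}w(H)\big)+\Big\{\sum_{j\ne i}\beta_j\partial_jw+\mathcal T_{a(\hat H)}w\Big\}.
\end{equation}
In the first term we replace $a(\hat H)$ by $a(H)$, at a cost of at most $C\xi(G(H^i)+G(H^{i-1}))$. We then use
\[
b_iw+\mathcal B_{a(\cdot)}w=\sum_kf_k+\sum_k\int\mathcal B_{a(y)}\varphi_k(\cdot,y)\,\nu(dy).
\]
The last sum is smooth, so its increment $\Delta$ is the signed segment integral of its derivative $\partial_i$.

In the second term of \eqref{drift1}, every point $x$ of the segment satisfies $|a_{jl}(\hat H)-a_{jl}(y)|\le C_0(\xi+|x-y|^\gamma)$ for $j,l\ne i$. By \eqref{kernel}, that term differs from $\{\sum_k\int\mathcal T_{a(y)}\varphi_k(\cdot,y)\nu(dy)\}$ by at most $C_0[\mathcal R]_i$. By \eqref{tele}, up to these two errors, \eqref{drift1} equals
\[
\{q_0-q_N\}+\sum_k\Delta f_k(H)+\Delta\big((\beta_i-b_i(H))w(H)\big).
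\]

Next, the drift of $Z^i+\Delta u(H)$ is
\[
\Delta(b_i+\LL u)(H)+\Delta\big((\beta-b(H))\cdot(e_i+\nabla u(H))\big),
\]
up to an error of at most $C\xi(G(H^i)+G(H^{i-1}))$. By \eqref{correctors},
\[
b_i+\LL u=-\Lambda\sum_kf_k+\lambda r_0^{-2}u_*+\lambda\Lambda\sum_kr_k^{-2}u_k ,
\]
and the increments of the last two terms are bounded by $C|Z^i|$ and $C_0[\mathcal R]_i$. The functions $f_k$ therefore cancel in the drift of $V$. By \eqref{mismatch}, the term $\Delta((\beta-b(H))\cdot P(H))$ differs by at most $3\sum_lD_l$ from
\[
Q=\sum_j\Psi^jF^j,\qquad\Psi^j=P_j(H^i)\1_{j\le i}-P_j(H^{i-1})\1_{j<i} .
\]
Since $q_0\le C$, the drift of $V$ has the stated form, with
\[
|R|\le3\sum_lD_l+C_0[\mathcal R]_i+C|Z^i|+C\xi\big(G(H^i)+G(H^{i-1})\big).
\]
For small $r_0$, property (ii) follows from Lemma \ref{occupation}, \eqref{remainder} and \eqref{G}. Property (iii) follows from \eqref{G}, the Cauchy--Schwarz inequality and $\e|H^l_s-H^l_{s-r}|^2\le Cr$ for $r\le s$.

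\emph{The martingale part.} We have
\[
\Sigma=\Delta\big(\sigma(\hat H)^\top P(H)\big)+\Lambda\sum_{j\ne i}\{\partial_jw\}\,\sigma(\hat H^i)^\top e_j .
\]
For fixed $n$ this is $O(1+|Z|)$, so it is square integrable. On $\{|V|\le\eps\}$ we have $|Z^i|\le2\eps$, and hence
\[
|\Sigma|\le C\Big(|V|^\gamma+\xi+\eps G(H^i)+\eps G(H^{i-1})+\int_{-2\eps}^{2\eps}G(H^i+te_i)\,dt\Big).
\]
Together with \eqref{G} this gives (iv).
\end{proof}

\subsection{Yamada and Watanabe approximation technique}

We now fix $r_0$. Following \cite{YW,GR}, we smooth the absolute value. Let $\phi$ be smooth, even and convex, with $\phi(z)=|z|$ for $|z|\ge1$. Then $|z|\le\eps\phi(z/\eps)\le|z|+\eps$. The delicate term in It\^o's formula is the one containing $Q$, because its weight $\phi'(V/\eps)$ varies rapidly. Put
\[
\mathcal J=\M(T)+\e\int_0^T|Z_s|\,ds+h^{\gamma/2} .
\]

\begin{Lem}\label{Qterm}
For $\eps\in[\sqrt h,1]$ and every stopping time $\tau\le T$,
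\[
\Big|\e\int_0^\tau\phi'(V_s/\eps)Q_s\,ds\Big|\le Ch^{\gamma/2}+C\sqrt h\log(1/h)\,\mathcal J .
\]
\end{Lem}

\begin{proof}
Let $\psi$ be $\phi'$ or $\phi''$, so that $\psi'$ and $\psi''$ vanish outside $[-1,1]$. By Lemma \ref{removal} and \eqref{average},
\[
\eps^{-2}\,\e\int_0^T|\Sigma|^2\1_{|V|\le\eps}\,ds\le Ch^{\gamma-1},\qquad\e\int_0^T\big([q_N]_i+|R|\big)ds\le C\mathcal J .
\]
Apply It\^o's formula to $\psi(V/\eps)$ on $[s-r,s]$, where $r\le2^kh$ and $k\le J$. After integration in $s$, the stochastic integral contributes at most $C(2^kh^\gamma)^{1/2}$. The second order term and the times $s<r$ contribute at most $C2^kh^\gamma\le C(2^kh^\gamma)^{1/2}$. Thus
\begin{equation}\label{modulus}
\omega_k(\psi(V/\eps))\le C2^{k/2}h^{\gamma/2}+C2^k\sqrt h\,\mathcal J+\frac1{\sqrt h}\sup_{r\le2^kh}\e\int_0^T\Big|\int_{s-r}^s\psi'(V_u/\eps)Q_u\,du\Big|ds .
\end{equation}

We use \eqref{modulus} twice. First take $\psi=\phi''$ and use only $|Q|\le C$. Since $\sqrt h\le h^{\gamma/2}\le2^{1-J}$, Lemma \ref{removal}(iii) then gives
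\[
\omega_k\big(\phi''(V/\eps)\Psi^j\big)\le C2^{k-J}(1+\mathcal J).
\]
Next take $\psi=\phi'$. By Lemma \ref{quad}(ii), the last term of \eqref{modulus} is at most
\[
C2^k\sqrt h\,(2^{-k/4}+2^{(k-J)/2})(1+\mathcal J).
\]
For $\Phi_s=\1_{s<\tau}\phi'(V_s/\eps)\Psi^j_s$ we therefore obtain
\[
\sum_{k=0}^J2^{-k}\omega_k(\Phi)\le Ch^{\gamma/2}+C(J+1)\sqrt h\,\mathcal J .
\]
The claim follows from Lemma \ref{quad}(i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\eps\in[\sqrt h,1]$ and apply It\^o's formula to $\eps\phi(V/\eps)$. Since $V$ and $Z^i$ have the same sign, the dissipative term is $-\Lambda|\phi'(V/\eps)|[q_N]_i$. Moreover,
\[
\big(1-|\phi'(V/\eps)|\big)[q_N]_i\le\int_{-2\eps}^{2\eps}q_N(H^i+ue_i)\,du .
\]
The expected time integral of the right side is at most $C\eps$, by \eqref{average} and Lemma \ref{occupation}. Lemmas \ref{removal} and \ref{Qterm} now yield
\begin{multline}\label{key}
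\tfrac12\e|Z^i_\tau|+\Lambda\,\e\int_0^\tau[q_N]_i\,ds\\
\le(3d+1)\M(\tau)+C\Big(\e\int_0^\tau|Z|\,ds+h^{\gamma/2}+\mathcal E(\eps)+\sqrt h\log(1/h)\,\mathcal J\Big).
\end{multline}

If $\alpha>0$, take $\eps=\sqrt h$, so that $\mathcal E(\eps)\le Ch^\alpha$. If $\alpha=0$, consider all the values $\eps_l=2^l\sqrt h\le1$, $l\geq0$. Each of the sums $\sum_l\eps_l$, $\sum_l\sqrt h/\eps_l$ and $\sum_l\eps_l^{-1}|V|\1_{|V|\le\eps_l}$ is at most $2$. Hence $\mathcal E(\eps_l)\le C/\log n$ for some $l$. In both cases we may replace $h^{\gamma/2}+\mathcal E(\eps)$ by $C\epsilon_n$ in \eqref{key}.

Recall that $\Lambda q_N\ge(3d+2)\,\nu*\rho$. Taking the supremum over $i$ and $\nu$ in \eqref{key} gives a bound for $\M(\tau)$. Inserting it into \eqref{key}, we arrive at
\begin{equation}\label{final}
\e|Z_\tau|+\M(\tau)\le C\Big(\e\int_0^\tau|Z|\,ds+\epsilon_n+\sqrt h\log(1/h)\,\mathcal J\Big).
\end{equation}
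Gronwall's lemma for deterministic $\tau$ gives $\mathcal J\le C\epsilon_n+C\sqrt h\log(1/h)\mathcal J$. As $\mathcal J$ is finite, $\mathcal J\le C\epsilon_n$ for large $n$. Then \eqref{final} proves \eqref{rate}.

Every solution driven by $W$ is thus the limit of the same sequence $X^{(n)}$, which is adapted to $W$. This proves strong existence and pathwise uniqueness. \qed

\subsection{Proof of Theorem \ref{supnorm}}

Let $Z^*=\sup_{t\le T}|Z_t|$. Stopping when $|Z|$ first reaches $u$, we get $\p(Z^*\ge u)\le C\epsilon_n/u$ from \eqref{rate}. The process $Z$ has bounded coefficients, so its increments after $|Z|$ first reaches $1$ have Gaussian tails, conditionally on the past. Hence $\p(Z^*\ge u)\le Ce^{-cu^2}\p(Z^*\ge1)$ for $u\ge1$. Altogether,
\[
\p(Z^*\ge u)\le1\wedge C\epsilon_nu^{-1}e^{-cu^2},\qquad u>0 .
\]
It remains to integrate against $pu^{p-1}du$. \qed

\subsection{Proof of Theorem \ref{counter}}

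The notation of this subsection is independent of the preceding ones. As in Barlow's one-dimensional examples \cite{Ba}, the coefficients oscillate on a lacunary sequence of scales. Here the first two coordinates take turns in amplifying the distance between two solutions. Through the drift, a difference in one coordinate exerts an oscillating force on the difference in the other. A periodic diffusion coefficient turns this force into a random walk on the multiples of its period.

\paragraph{The coefficients.}
For $j\ge j_0$, with $j_0$ large, put
\[
r_j=e^{-j^2},\quad\ell_j=e^{-j^{9/4}},\quad y_j=2^{-\lceil j^{5/2}\rceil},\quad Q_j=\frac{y_j}{y_{j+1}}\in\mathbb N,\quad S_j=\ell_j^{-3/2},\quad A_j=\frac{Q_j^3}{r_j^2}.
\]
As $j\to\infty$,
\[
j\,r_{j-1}/r_j=Q_j^{o(1)},\quad Q_j\le Q_{j+1}=Q_j^{1+o(1)},\quad Q_j=r_j^{-o(1)},\quad r_j=\ell_j^{o(1)},\quad\ell_j=y_j^{o(1)}.
\]
Let $i(j)\in\{1,2\}$ have the parity of $j$. Choose smooth even functions $\chi,\chi_0,\chi_1$ on $\real$ such that, on $[0,\infty)$,
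\[
\1_{[2,7]}\le\chi\le\1_{[1,8]},\qquad\1_{[4,5]}\le\chi_0\le\1_{[3,6]},\qquad\1_{[0,1]}\le\chi_1\le\1_{[0,2]} .
\]
Define $\theta_j(x)=\chi_0(x_{i(j)}/r_j)\chi_1(|x|/(jr_j))$ and
\begin{align*}
s^{(j)}(u)&=S_jy_j\,\chi(u/r_j)\big(\cos(2\pi u/y_j),\sin(2\pi u/y_j)\big),\\
b^{(j)}(x)&=A_j\ell_j\,\theta_j(x)\sin(x_{i(j+1)}/\ell_j).
\end{align*}
Put $b=\sum_jb^{(j)}e_{i(j)}$ and $s_l=\sum_{j:\,i(j)=l}s^{(j)}$, so that $s_l=0$ for $l\ge3$. In each sum the supports are disjoint. We write the driving Brownian motion as $(W,\widetilde W)\in\real^d\times\real^2$ and consider
\begin{equation}\label{ex}
dX^l=b_l(X)\,dt+dW^l+s_l(X^l)\cdot d\widetilde W,\qquad l=1,\dots,d .
\end{equation}
Here $a\ge I$. For $\gamma<1$ the $\gamma$-H\"older norm of $s^{(j)}$ is at most $CS_jy_j^{1-\gamma}$, which is summable. So Assumption \ref{A}(ii) holds for all $\alpha<1/2$. Next, $\sum_j\|b^{(j)}\|_\infty<\infty$, and $\|\nabla b^{(j)}\|_{L^p}\le CA_j(jr_j)^{d/p}=r_j^{d/p-2-o(1)}$ is summable for $p<d/2$. Thus $b$ has the stated regularity.

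\paragraph{One amplification step.}
Let $X$ and $X'$ solve \eqref{ex} with the same noise, and put $Z=X'-X$. Define
\[
\mathcal S_j=\big\{(x,z):\ r_j/4\le|x|\le r_j,\ \ |z_{i(j+1)}|\ge y_{j+1}Q_{j+1},\ \ |z|\le y_{j+1}Q_{j+1}^3\big\}.
\]

\begin{Lem}\label{step}
If $j$ is large and $(X_0,Z_0)=(x,z)\in\mathcal S_j$, then with probability at least $1-Cj^{-2}$ the pair $(X,Z)$ reaches $\mathcal S_{j-1}$ by the time $t_j=j^2r_{j-1}^2$.
\end{Lem}

\begin{proof}
We drop the index $j$ from $r,\ell,y,Q,S,A,\theta$, and write $i=i(j)$, $i'=i(j+1)$. An event is called negligible if its probability is $O(j^{-2})$. Put
\[
\bar v=yQ^3|z_{i'}|,\qquad\text{so that}\qquad y^2Q^3\le\bar v\le y^2Q^{5+o(1)} .
\]
Note also that $|z|\le yQ^{2+o(1)}$ and $At_j=Q^{3+o(1)}$.

\emph{Step 1: the Brownian path.} Let $\bar X=x+W$, let $\vartheta$ be its exit time from $\{r/j^3<|\cdot|<r_{j-1}/2\}$, and let $\delta=\ell^{5/2}$. Define
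\[
\bar f_t=Az_{i'}\,\theta(\bar X_t)\cos(\bar X^{i'}_t/\ell),\qquad v=y\int_0^\vartheta|\bar f_t|\,dt .
\]
Let $\Omega_0\in\sigma(W)$ be the event on which
\[
\vartheta\le t_j,\qquad|\bar X_\vartheta|=r_{j-1}/2,\qquad\sup_{s,t\le1,\,|t-s|\le\delta}|W_t-W_s|\le\ell^{6/5},\qquad v\ge\frac{\bar v}{4j^2}.
\]
We check that its complement is negligible. For the first three conditions, use $\e\vartheta\le r_{j-1}^2$, the bound $(4/j^3)^{d-2}$ for the probability of hitting the inner sphere, and Gaussian tails. For the last one, let $\varsigma$ be the first time $|\bar X^i|=9r/2$. Then $\e\varsigma\le Cr^2$. By Doob's inequality, outside a negligible event, $|\bar X|\le jr/2$ up to time $\varsigma$, and $\bar X$ moves by less than $r/2$ on $[\varsigma,\varsigma+r^2/j^2]$. If also $|\bar X_\vartheta|=r_{j-1}/2$, this interval precedes $\vartheta$, and $\theta(\bar X)=1$ on it. By It\^o's formula, the integral of $\cos^2(\bar X^{i'}/\ell)$ over the interval equals $r^2/(2j^2)$ up to an error of $L^2$-norm $O(\ell)$. This gives the bound on $v$.

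In the filtration $\F_t\vee\sigma(W)$ the process $\widetilde W$ is still a Brownian motion. We write $\e_W$ for conditional expectation given $W$, and use it only on $\Omega_0$.

\emph{Step 2: localization.} Let $\tau$ be the minimum of $\vartheta$, $t_j$ and the first time at which equality holds in one of
\begin{equation}\label{stop}
|X^{i'}-\bar X^{i'}|\le\ell^2,\qquad|X^i-\bar X^i|\le\sqrt\ell,\qquad|Z^{i'}-z_{i'}|\le3y_{j+1},\qquad|Z|\le yQ^3 .
\end{equation}
Before $\tau$, both solutions stay in a region where $b=b^{(j)}e_i$ and where the terms $s^{(k)}$ with $k<j$ vanish. There $|b|\le A\ell$ and $|s_l|\le Sy$. By Doob's inequality, stopping through either of the first two conditions is negligible. For $t\le\tau$ we can write
\[
Z^{i'}_t=z_{i'}+M'_t,\qquad Z^i_t=z_i+\int_0^tf_s\,ds+M_t,\qquad f=b^{(j)}(X')-b^{(j)}(X),
\]
where $M$ and $M'$ are integrals with respect to $\widetilde W$.

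Put $w=y^{3/2}$. Translation by a multiple of $y$ changes only the cutoff factors in the terms $s^{(k)}$, $k\ge j$. If the multiple has modulus at most $2yQ^3$, the total change is at most $y^{2-o(1)}$. The same holds for multiples of $y_{j+1}$ and $k\ge j+1$. Using also the $\frac9{10}$-H\"older continuity, we get, before $\tau$,
\begin{equation}\label{lattice}
\begin{aligned}
d\langle M\rangle&\le Cwy^{6/5}dt&&\text{when }\operatorname{dist}(Z^i,y\mathbb Z)\le w,\\
d\langle M'\rangle&\le Cwy^{6/5}dt&&\text{when }\operatorname{dist}(Z^{i'},y_{j+1}\mathbb Z)\le w .
\end{aligned}
\end{equation}
Let $I\ni z_{i'}$ be an interval between consecutive points of $y_{j+1}\mathbb Z$. Take a convex $C^2$ function $\psi$ vanishing on $I$, such that $\psi\ge\operatorname{dist}(\cdot,I)-w$, $\psi''\le2/w$, and $\psi''$ is supported within $w$ of $\partial I$. By \eqref{lattice}, $\e\psi(Z^{i'}_\tau)\le Cy^{6/5}$. Since $y_{j+1}=y^{1+o(1)}$, stopping through the third condition is negligible.

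\emph{Step 3: the integral of $f$ is small.} Put $g=-2\ell^2b^{(j)}$. The functions $g$, $\nabla g$, $b^{(j)}\partial_ig$ and $\frac12\sum_l\partial_l^2g-b^{(j)}$ have Lipschitz constants at most $\ell^{1-o(1)}$. In It\^o's formula for $g(X')-g(X)$, the integrands containing some $s_l$ are bounded by $\ell^{2-o(1)}Sy+S^2y^2\le\ell^{1/2-o(1)}y$. Since $|Z|\le yQ^3$, it follows that $\e|\int_0^\tau f\,dt|^2\le\ell^{1-o(1)}y^2$. Thus, outside a negligible event,
\begin{equation}\label{signed}
\Big|\int_0^\tau f\,dt\Big|\le y .
\end{equation}

\emph{Step 4: the quadratic variation of $M$.} Divide time into windows $[t_0,t_0+\delta]$, $t_0\in\delta\mathbb Z_+$, all cut off at $\tau$. We have $\nabla b^{(j)}=A\theta\cos(x_{i'}/\ell)e_{i'}+O(A\ell/r)$. By the mean value theorem and \eqref{stop}, on $\Omega_0$ and in each window,
\begin{equation}\label{force}
|f_t-\bar f_{t_0}|+|\bar f_t-\bar f_{t_0}|\le3Ay_{j+1}+\ell^{1/5-o(1)}y\le\epsilon_*:=4Ay/Q .
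\end{equation}
In particular $|f|\le\ell^{-o(1)}y$.

Let $\rho_t\in[0,1)$ be the fractional part of $Z^i_t/y$. Call a window active if $5r/2\le|\bar X^i_{t_0}|\le13r/2$. In an inactive window $f=\bar f=0$. In an active window the cutoff $\chi$ equals $1$ at both solutions, so
\[
d\langle M\rangle=4S^2y^2\sin^2(\pi\rho)\,dt .
\]
This density vanishes quadratically on $y\mathbb Z$. Hence, in an active window, It\^o's formula applies to $\Pi(\rho)$ without a local time term whenever $\Pi\in C^2[0,1]$ and $\Pi(0)=\Pi(1)$. To see this, mollify the periodic extension of $\Pi$ with a one-sided kernel and pass to the limit.

We apply this to $y^2\rho(1-\rho)$. In inactive windows we use instead its mollification at scale $w$, as a function of $Z^i$. This changes the function by at most $yw$. It changes the second derivative $-2$ by at most $Cy/w$, and only within $w$ of $y\mathbb Z$. By \eqref{lattice} the total resulting error is at most $C(yw/\delta+y^{11/5})\le y^2$. Summing over the windows, we find
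\begin{equation}\label{QV}
\langle M\rangle_\tau=y\int_0^\tau(1-2\rho)f\,dt+\int_0^\tau k_t\,dM_t+O(y^2),\qquad|k_t|\le y .
\end{equation}
By \eqref{force}, $\e_W\langle M\rangle_\tau\le\bar vQ^{o(1)}$. So $|M_\tau|\le yQ^{11/4}$ outside a negligible event. With \eqref{signed}, this rules out stopping through the last condition in \eqref{stop}. Therefore $\{\tau\ne\vartheta\}$ is negligible.

We now show that $(1-2\rho)f$ is close to $|f|$ on average. Consider a window with $\bar f_{t_0}>\epsilon_*$. It is active, and $f\ge0$ in it. Put $\kappa=\ell^3$, $L=\log(1+1/\kappa)$ and $\Pi(\rho)=\log(1-\rho+\kappa)+L\rho$. Then $\Pi(0)=\Pi(1)$, and the oscillation of $\Pi$ is at most $L$. It\^o's formula over the window gives
\[
\e_W\int\Big(\frac{f/y}{1-\rho+\kappa}+\frac{2S^2\sin^2(\pi\rho)}{(1-\rho+\kappa)^2}\Big)dt\le L+L\delta\ell^{-o(1)}\le2L .
\]
Where $1-\rho<\kappa$, the first term is at least $f/(2\kappa y)$. Elsewhere the second is at least $2S^2\rho^2$, because $\sin\pi\rho\ge2\rho(1-\rho)$. By the Cauchy--Schwarz inequality,
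\[
\e_W\int\rho f\,dt\le4\kappa Ly+\ell^{-o(1)}y\sqrt{\delta L}/S\le\ell^{1/4-o(1)}\delta y\le\delta\epsilon_* .
\]
If $\bar f_{t_0}<-\epsilon_*$, the same argument with $\Pi(1-\rho)$ gives $\e_W\int(1-\rho)|f|\,dt\le\delta\epsilon_*$. In all other windows $|f|,|\bar f|\le2\epsilon_*$. Hence $\e_W\int_0^\tau\big|(1-2\rho)f-|\bar f|\big|\,dt\le C\epsilon_*t_j$, and \eqref{QV} yields
\begin{equation}\label{QV2}
\e_W\big[|\langle M\rangle_\tau-v|\,\1_{\tau=\vartheta}\big]\le Cy\epsilon_*t_j+y\sqrt{\bar v}\,Q^{o(1)}+Cy^2\le\bar vQ^{-1+o(1)} .
\end{equation}

\emph{Step 5: conclusion.} By the Dambis--Dubins--Schwarz theorem in the enlarged filtration, $M_\tau=\mathsf B(\langle M\rangle_\tau)$, where $\mathsf B$ is a Brownian motion independent of $W$, defined on an extension of the probability space. Recall that $v$ is a function of $W$. By \eqref{QV2}, outside a negligible event we have $|\langle M\rangle_\tau-v|\le\bar vQ^{-3/4}$, and then $|M_\tau-\mathsf B(v)|\le\sqrt{\bar v}\,Q^{-1/3}$. Since $v\ge\bar v/(4j^2)$ on $\Omega_0$, the event $|z_i+\mathsf B(v)|\le\sqrt{\bar v}\,Q^{-1/4}$ is negligible too. With \eqref{signed} we obtain, outside a negligible event,
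\[
|Z^i_\vartheta|\ge\sqrt{\bar v}\,(Q^{-1/4}-Q^{-1/3})-y\ge yQ .
\]
The other conditions defining $\mathcal S_{j-1}$ follow from \eqref{stop} and $|\bar X_\vartheta|=r_{j-1}/2$.
\end{proof}

\paragraph{End of the proof.}
Given $T>0$, choose $j_1$ so large that $\sum_{j>j_1}t_j\le T$ and $\sum_{j>j_1}Cj^{-2}\le1/2$. The equation for the pair $(X,X')$ has bounded continuous coefficients. So for each $k>j_1$ it has a weak solution with $(X_0,Z_0)\in\mathcal S_k$. Apply Lemma \ref{step} for $j=k,k-1,\dots,j_1+1$, each time conditionally on the past. This gives
\[
\p\Big(\sup_{t\le T}|Z_t|\ge y_{j_1}\Big)\ge\frac12 .
\]
As $k\to\infty$ the initial points tend to $0$ and the laws are tight. Every limit is the law of two solutions of \eqref{ex} started at $0$ and driven by the same noise. The event above is closed, so it has probability at least $1/2$ in the limit. Thus pathwise uniqueness fails on $[0,T]$.

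Uniqueness in law holds. By Cherny's theorem \cite{Ch}, uniqueness in law and the existence of a strong solution together imply pathwise uniqueness. Hence \eqref{ex} has no strong solution from $0$ on $[0,T]$. If the lower limit in Theorem \ref{counter} were zero for some weak solution $X$, then each $X_t$ would be an $L^1$-limit of functions of the noise up to time $t$. So $X$ would be a strong solution, which is impossible. \qed

\end{document}
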